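\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\textup{(LP)}}
\newcommand{\atar}{\textsf{(ATAR)}}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}

\title{Adaptive Two-Sided Assortment Optimization:\\
A Short Proof from One Compact Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit revenue maximization on a two-sided platform whose agents choose
according to Multinomial Logit (MNL) models. Ahmadnejadsaein and El Housni proved
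that a static policy, computable in polynomial time, earns a
$(\frac12-\epsilon)$ fraction of the adaptive optimum, and a
$(1-\frac1e-\epsilon)$ fraction when revenues depend only on the supplier. We
give a short, self-contained proof of both guarantees. The algorithm solves one
explicit linear program of polynomial size and rounds it independently. The first
guarantee, with no loss of $\epsilon$, follows from a threshold argument known
from recent work. The new step is a one-parameter family of constraints that
reduces the second guarantee to a linear differential inequality. The proof needs
no separation oracle, correlation-gap theorem, continuous greedy algorithm, or
duality.

\medskip
\noindent\textbf{Keywords:} Two-Sided Platforms, Assortment Optimization,
Multinomial Logit Model, Linear Programming Relaxations
\end{abstract}

\section{Introduction}

On a platform for freelance work or lodging, a transaction takes place only when
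both parties agree to it. The platform does not assign partners. It decides what
each agent sees, and if many customers are drawn to one supplier, all but one of
their requests are wasted. Two-sided assortment optimization, introduced by
\citet{ashlagi}, asks how to choose the displayed sets in view of this congestion.

\citet{AE} consider the version in which every pair has its own revenue and the
platform may react to the choices it observes. Their main theorem says that a
policy which ignores this feedback is within a constant factor of optimal, with
one constant for general revenues and a better one for revenues that depend only
on the supplier. The first constant has since received a simpler proof
\citep{EH}. In this paper, we obtain both from one elementary construction.

\subsection{Model}

There are a set $\cC$ of $n$ customers, a set $\cS$ of $m$ suppliers, and a
revenue $r_{ij}\ge0$ for each pair. A policy visits every customer once, shows
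her a set of suppliers, and observes which of them, if any, she picks. The order
of the visits and the sets shown may depend on earlier picks. The customers who
picked supplier $j$ form its \emph{backlog} $C_j$. Each supplier is then shown a
subset of its backlog and picks at most one customer from it. If $j$ picks $i$,
they are matched and the platform earns $r_{ij}$. Given the set shown and the
history, every pick follows the agent's own MNL model.

Following \citet{AE}, we call this problem \atar, for adaptive two-sided
assortment with revenues, and write $\OPT$ for the largest expected revenue of
any policy. A policy is \emph{static} if it draws all customer assortments before
observing any pick. Revenues are \emph{supplier-uniform} if $r_{ij}=r_j$ for all
$i$ and $j$.

\head{Challenges in Bounding the Adaptive Optimum.}
An adaptive policy can correlate the customers who enter a backlog. A relaxation
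can account for this by recording the whole distribution of each backlog, but it
then has exponentially many variables. The compact relaxation behind the factor
$\frac12$ keeps only marginal probabilities and a unit capacity for each
supplier. It can overestimate $\OPT$ by a factor approaching two even when all
revenues are equal (Remark~\ref{rem:levels}), so it cannot certify $1-\frac1e$.
We need a relaxation between these two.

\subsection{Main Results}

\head{One Algorithm for Both Guarantees.}
The following statement contains Theorem~1 of \citet{AE}, which has
$\frac12-\epsilon$ in place of $\frac12$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, \atar\ has a randomized static algorithm, running in time
polynomial in the input size and $1/\epsilon$, whose expected revenue is at least
$\frac12\OPT$ for arbitrary revenues and at least $(1-\frac1e-\epsilon)\OPT$ for
supplier-uniform revenues.
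\end{theorem}

The proof rests on one observation. Under MNL, the amount by which a new customer
raises a supplier's probability of matching depends on the existing backlog only
through the current value $t$ of that probability. The usual submodular upper
bounds, one for each possible backlog, therefore collapse to a family indexed by
the single number $t\in[0,1]$. We place a grid of these bounds in the linear
program. The bound at $t=1$ is the capacity constraint, which yields $\frac12$.
The whole grid yields $1-\frac1e-\epsilon$. The only outside fact we use is that
linear programs can be solved in polynomial time.

\head{Revenues of Bounded Spread.}
The same two estimates interpolate between the constants. For each supplier with
some positive revenue, divide its smallest positive revenue by its largest, and
let $\rho$ be the least of these ratios.

\begin{corollary}\label{cor:spread}
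For every $\epsilon>0$, \atar\ has a polynomial-time randomized static algorithm
with approximation factor
$\max\{\frac12,\ \frac1e+(1-\frac2e)\rho-\epsilon\}$.
\end{corollary}

For small $\epsilon$, this exceeds $\frac12$ as soon as $\rho>\frac12$. The
corresponding factor in \citet{AE} is $\max\{\frac12,(1-\frac1e)\rho\}-\epsilon$,
which does so only for $\rho$ above roughly $0.79$.

\subsection{Related Literature}

\head{Two-Sided Assortment: Pairwise Revenues.}
\citet{AE} solve an exponential-size relaxation by the ellipsoid method, using an
approximation scheme of \citet{chen} for separation. They round it using the
correlation-gap theorems of \citet{agrawal} and the submodular order property of
\citet{udwani}. In the revised version of their paper, \citet{NST} obtain
$\frac12$ against the best static policy from a linear relaxation and revenue
thresholds. The closest work to ours is \citet{EH}, who obtain $\frac12$ against
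the adaptive optimum, even under cardinality constraints. Without those
constraints, their bounds for a single supplier are our~\eqref{eq:pair} and the
case $t=1$ of~\eqref{eq:level}.

We claim no novelty for the factor $\frac12$. Lemma~\ref{lem:threshold} is the
threshold argument of these two papers, which goes back to the prophet inequality
of \citet{samuel}. We set the threshold at half of the benchmark, as in
\citet{KW}, which avoids the dual program and the fixed-point equation of
\citet{EH}. Our contribution is the proof of the second guarantee, and a single
compact program that delivers both.

\head{Two-Sided Assortment: Supplier-Uniform Revenues.}
For general choice models with monotone submodular supplier demand, \citet{TCL}
obtain $1-\frac1e$ against the best static policy by adapting the continuous
greedy algorithm. For MNL, they also round a compact concave relaxation, with
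factor $\frac14$. For the number of matches, \citet{EHT} show through an
exponential-size relaxation that adaptivity gains at most a factor
$\frac{e}{e-1}$. We are not aware of an earlier polynomial-size linear program
that achieves $1-\frac1e-\epsilon$ for this problem.

\head{Sources of the Techniques.}
Our constraints are instances of the submodular inequalities of \citet{NWF}.
\citet{CCPV} use all such inequalities to define an extension of a monotone
submodular function, and show by a differential inequality that independent
rounding retains a $1-\frac1e$ fraction of it. Lemma~\ref{lem:demand} adapts
their argument to our grid. Geometric grids for concave functions are standard
\citep[see, e.g.,][]{MS}. Lemma~\ref{lem:sample} is the known description of MNL
choice probabilities \citep{topaloglu,GRS}. We prove each of these facts in the
form we need.

\emph{Outline.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main}
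proves Theorem~\ref{thm:main} and Corollary~\ref{cor:spread}, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{The MNL Choice Models}

The input contains rational revenues and rational weights $u_{ij},w_{ji}\ge0$.
Customer $i$, when shown $S\subseteq\cS$, picks $j$ with probability
$\phi_i(j,S)$. Supplier $j$, when shown $C\subseteq\cC$, picks $i$ with
probability $\phi_j(i,C)$. Here
\[
\phi_i(j,S)=\frac{u_{ij}\one\{j\in S\}}{1+u_i(S)},
\qquad
\phi_j(i,C)=\frac{w_{ji}\one\{i\in C\}}{1+w_j(C)},
\]
where $u_i(S)=\sum_{j\in S}u_{ij}$ and $w_j(C)=\sum_{i\in C}w_{ji}$. Customer $i$
picks nobody with probability $\phi_i(0,S)=1/(1+u_i(S))$. The \emph{revenue} and
the \emph{demand} of supplier $j$ are
\[
R_j(C)=\sum_{i\in C}r_{ij}\phi_j(i,C),
\qquad
f_j(C)=\sum_{i\in C}\phi_j(i,C)=1-\frac1{1+w_j(C)}.
\]
The function $f_j$ is nondecreasing. Let $a_{ij}=w_{ji}/(1+w_{ji})$, so that
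$\phi_j(i,C)\le a_{ij}\one\{i\in C\}$.

\subsection{Marginal Demand}

For $t\in[0,1]$, define
\[
\Delta_{ij}(t)=\frac{w_{ji}(1-t)^2}{1+w_{ji}(1-t)}.
\]
This function is nonnegative and nonincreasing in $t$, and $\Delta_{ij}(1)=0$.

\begin{lemma}\label{lem:marginal}
For every supplier $j$ and every $C\subseteq\cC$:
\begin{itemize}
\item[i)] $f_j(C\cup\{i\})-f_j(C)=\Delta_{ij}(f_j(C))$ for all $i\notin C$;
\item[ii)] $f_j(C)\le t+\sum_{i\in C}\Delta_{ij}(t)$ for all $t\in[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W=w_j(C)$. For i), put $q=1-f_j(C)=1/(1+W)$. The left side is
$q-q/(1+qw_{ji})=q^2w_{ji}/(1+qw_{ji})$. For ii), put $q=1-t$. Since
$q(1+W)\le1+qW$,
\[
f_j(C)\le1-\frac{q}{1+qW}=t+\sum_{i\in C}\frac{q^2w_{ji}}{1+qW}
\le t+\sum_{i\in C}\Delta_{ij}(t).\qedhere
\]
\end{proof}

\section{Approximation Algorithm for \atar}\label{sec:main}

\head{Road Map.}
Section~\ref{sec:lp} states the linear program and shows that it bounds $\OPT$.
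Section~\ref{sec:bounds} gives two estimates for a supplier whose backlog has
independent members, one for each guarantee. Section~\ref{sec:alg} produces such
backlogs with a static policy and completes the proof.

\subsection{LP Relaxation for \atar}\label{sec:lp}

By decreasing $\epsilon$, we may assume that $1/\epsilon$ is an integer and
$\epsilon\le\frac18$. Let $a_{\min}$ be the smallest positive $a_{ij}$; if there
is none, then $\OPT=0$. Define the set of \emph{levels}
\[
\cL=\{0\}\cup\bigl\{(1+\epsilon)^{-k}:\ k=0,1,2,\dots,\
(1+\epsilon)^{-k}\ge a_{\min}\bigr\}.
\]
Every demand $f_j(C)$ is zero or lies in $[a_{\min},1]$. Rounding it up to the
nearest level gives
\begin{equation}\label{eq:grid}
f_j(C)\le t\le(1+\epsilon)f_j(C)\qquad\text{for some }t\in\cL.
\end{equation}
We denote by \LP\ the following program in nonnegative variables $x_{i0}$,
$x_{ij}$ and $y_{ij}$:
\begin{align}
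\max\quad&\sum_{i\in\cC}\sum_{j\in\cS}r_{ij}y_{ij}\notag\\
\text{s.t.}\quad
&x_{i0}+\sum_{\ell\in\cS}x_{i\ell}=1,\quad x_{ij}\le u_{ij}x_{i0},
 &&\forall i\in\cC,\ j\in\cS,\label{eq:customer}\\
&y_{ij}\le a_{ij}x_{ij},
 &&\forall i\in\cC,\ j\in\cS,\label{eq:pair}\\
&\sum_{i\in\cC}y_{ij}\le t+\sum_{i\in\cC}\Delta_{ij}(t)\,x_{ij},
 &&\forall j\in\cS,\ t\in\cL.\label{eq:level}
\end{align}

\begin{lemma}\label{lem:relax}
The optimal value of \LP\ is at least $\OPT$.
\end{lemma}

\begin{proof}
Fix any policy. Let $S_i$ be the random set shown to customer $i$, and let
$T_j\subseteq C_j$ be the random set shown to supplier $j$. Put
\[
x_{i0}=\EE[\phi_i(0,S_i)],\qquad
x_{ij}=\EE[\phi_i(j,S_i)],\qquad
y_{ij}=\EE[\phi_j(i,T_j)].
\]
Then $x_{ij}$ is the probability that $i\in C_j$, and $y_{ij}$ is the probability
that $i$ and $j$ are matched. Hence the objective equals the expected revenue of
the policy. On every sample path, the choice probabilities of customer $i$ sum to
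one, and
\[
\phi_i(j,S_i)\le u_{ij}\phi_i(0,S_i),\qquad
\phi_j(i,T_j)\le a_{ij}\one\{i\in C_j\},\qquad
f_j(T_j)\le t+\sum_{i\in C_j}\Delta_{ij}(t).
\]
The last inequality is Lemma~\ref{lem:marginal}(ii) together with
$T_j\subseteq C_j$. Taking expectations
gives~\eqref{eq:customer}--\eqref{eq:level}.
\end{proof}

\subsection{Two Bounds for an Independent Backlog}\label{sec:bounds}

In this subsection, we fix a feasible solution $(x,y)$ of \LP\ and a supplier
$j$, and we drop the index $j$. Write
\[
V=\sum_{i\in\cC}r_iy_i,\qquad z=\sum_{i\in\cC}y_i.
\]
Constraint~\eqref{eq:level} at $t=1$ says that $z\le1$. Let $C$ contain each
customer $i$ independently with probability $x_i$.

\begin{lemma}[Revenue of a Threshold]\label{lem:threshold}
For $\theta\ge0$, let $T=\{i\in C:r_i\ge\theta\}$ and $p=\EE[f(T)]$. Then
\[
\EE[R(T)]\ge p\,\theta+(1-p)(V-\theta z).
\]
\end{lemma}

\begin{proof}
Consider a customer $i$ with $r_i\ge\theta$. Since $1+w_i+W\le(1+w_i)(1+W)$ for
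$W\ge0$,
\[
\phi(i,T)\ge\one\{i\in C\}\,a_i\,\bigl(1-f(T\setminus\{i\})\bigr).
\]
The set $T\setminus\{i\}$ is independent of the event $i\in C$, and
$f(T\setminus\{i\})\le f(T)$. Hence
$\EE[\phi(i,T)]\ge x_ia_i(1-p)\ge y_i(1-p)$, by~\eqref{eq:pair}. Writing
$r_i=\theta+(r_i-\theta)$ gives
\[
\EE[R(T)]=p\,\theta+\sum_{i:\,r_i\ge\theta}(r_i-\theta)\,\EE[\phi(i,T)]
\ge p\,\theta+(1-p)\sum_{i\in\cC}(r_i-\theta)y_i,
\]
because the terms added to the last sum are nonpositive.
\end{proof}

\begin{lemma}[Demand of the Whole Backlog]\label{lem:demand}
$\EE[f(C)]\ge(1-\frac1e-\epsilon)z$.
\end{lemma}

\begin{proof}
For any $B\subseteq\cC$, round $f(B)$ up to a level $t$ as in~\eqref{eq:grid}.
Since each $\Delta_i$ is nonincreasing, constraint~\eqref{eq:level} gives
\begin{equation}\label{eq:drift}
\sum_{i\in\cC}x_i\Delta_i(f(B))\ \ge\ \sum_{i\in\cC}x_i\Delta_i(t)\ \ge\ z-t
\ \ge\ z-(1+\epsilon)f(B).
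\end{equation}
For $s\in[0,1]$, let $B_s$ contain each $i$ independently with probability
$sx_i$, and put $F(s)=\EE[f(B_s)]$. This expectation is multilinear in the
inclusion probabilities, so the chain rule gives
\[
F'(s)=\sum_{i\in\cC}x_i\,\EE\bigl[f(B_s\cup\{i\})-f(B_s\setminus\{i\})\bigr].
\]
By Lemma~\ref{lem:marginal}(i), the difference in brackets equals
$\Delta_i(f(B_s\setminus\{i\}))$, which is at least $\Delta_i(f(B_s))$.
Therefore~\eqref{eq:drift} yields $F'(s)\ge z-(1+\epsilon)F(s)$. Multiply by
$e^{(1+\epsilon)s}$ and integrate over $[0,1]$, using $F(0)=0$:
\[
\EE[f(C)]=F(1)\ge\frac{1-e^{-(1+\epsilon)}}{1+\epsilon}\,z
\ge\Bigl(1-\frac1e-\epsilon\Bigr)z.\qedhere
\]
\end{proof}

\subsection{The Algorithm and Its Guarantees}\label{sec:alg}

It remains to make each customer pick each supplier with the probability
prescribed by \LP.

\begin{lemma}\label{lem:sample}
If $x$ is nonnegative and satisfies~\eqref{eq:customer}, then for each customer
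$i$ one can compute in polynomial time a distribution over at most $m+1$
assortments under which she picks each $j$ with probability $x_{ij}$.
\end{lemma}

\begin{proof}
For $v\in[0,x_{i0}]$, let $S(v)=\{j:x_{ij}>v\,u_{ij}\}$. Since
$0\le x_{ij}\le u_{ij}x_{i0}$,
\[
\int_0^{x_{i0}}u_{ij}\one\{j\in S(v)\}\,dv=x_{ij}.
\]
Thus $1+u_i(S(v))$ integrates to $x_{i0}+\sum_{j\in\cS}x_{ij}=1$. Draw $v$ with
this density and show $S(v)$. The density cancels the denominator of
$\phi_i(j,S(v))$, so the probability of picking $j$ is the displayed integral.
The sets $S(v)$ are nested and change only at the points $x_{ij}/u_{ij}$, so
sorting these points gives the distribution explicitly.
\end{proof}

\begin{algorithm}[ht]
\caption{Static LP Rounding for \atar}\label{alg:main}
\begin{algorithmic}[1]
\State Compute an optimal solution $(x,y)$ of \LP.
\State Independently for each customer, draw an assortment as in
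Lemma~\ref{lem:sample} and show it to her.
\State Show each supplier $j$ the set with the largest revenue $R_j$ among the
sets $\{i\in C_j:r_{ij}\ge\theta\}$, $\theta\ge0$.
\end{algorithmic}
\end{algorithm}

\head{Running Time.}
There are $O(1+\epsilon^{-1}\log(1/a_{\min}))$ levels. Hence \LP\ has $O(nm)$
variables, polynomially many constraints, and rational coefficients of polynomial
length. Step~3 compares at most $n+1$ sets for each supplier. The running time is
therefore polynomial in the input size and $1/\epsilon$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Lemma~\ref{lem:sample}, the backlog $C_j$ contains each customer $i$
independently with probability $x_{ij}$. So Section~\ref{sec:bounds} applies to
every supplier, with $V_j=\sum_ir_{ij}y_{ij}$ and $z_j=\sum_iy_{ij}\le1$. By
Lemma~\ref{lem:relax}, $\sum_jV_j\ge\OPT$. Step~3 earns at least as much as any
fixed threshold $\theta$.

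For arbitrary revenues, take $\theta=V_j/2$. Then $V_j-\theta z_j\ge\theta$, so
by Lemma~\ref{lem:threshold} the expected revenue from $j$ is at least
$p\theta+(1-p)\theta=V_j/2$.

For supplier-uniform revenues, take $\theta=0$. By Lemma~\ref{lem:demand}, the
expected revenue from $j$ is at least
$r_j\,\EE[f_j(C_j)]\ge(1-\frac1e-\epsilon)r_jz_j=(1-\frac1e-\epsilon)V_j$.

Summing over the suppliers proves both guarantees.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:spread}}]
If $r_{ij}=0$, showing $i$ to $j$ cannot raise $R_j$. We withhold all such
customers, which amounts to setting $w_{ji}=0$ and does not change $\OPT$. Then
we run Algorithm~\ref{alg:main}. By Theorem~\ref{thm:main}, only the case
$\rho>\frac12$ needs proof.

Fix a supplier with $V>0$, let $\theta$ be its smallest positive revenue, and put
$\alpha=1-\frac1e-\epsilon\ge\frac12$. Customers with $r_i<\theta$ have
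$w_i=y_i=0$. Hence $\rho V\le\theta z\le V$, and Lemma~\ref{lem:demand} shows
that $p\ge\alpha z$ in Lemma~\ref{lem:threshold}. The quantity $U=V-\theta z$
satisfies $0\le U\le\theta z\le\theta$. So the expected revenue from this
supplier is at least
\begin{align*}
U+p(\theta-U)&\ge U+\alpha z(\theta-U)\ge(1-\alpha)U+\alpha\theta z\\
&=(1-\alpha)V+(2\alpha-1)\theta z
\ge\bigl(1-\alpha+(2\alpha-1)\rho\bigr)V.
\end{align*}
The last coefficient is at least $\frac1e+(1-\frac2e)\rho-\epsilon$. Summing over
the suppliers completes the proof.
\end{proof}

\begin{remark}[The capacity constraint is not enough]\label{rem:levels}
For $N\ge2$, take one supplier and $N^2$ customers, each with $r_{i1}=1$,
$u_{i1}=1/(N-1)$ and $w_{1i}=1/N$. If~\eqref{eq:level} is imposed only at $t=1$,
then $x_{i1}=1/N$ and $y_{i1}=1/(N(N+1))$ give a feasible solution of value
$N/(N+1)$. Under any policy, each customer picks the supplier with probability at
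most $1/N$, so the expected weight of the backlog is at most one. Concavity of
$W/(1+W)$ then gives $\OPT\le\frac12$. Thus the further levels are what allow the
relaxation to certify a factor above $\frac12$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We derived both guarantees in the main theorem of \citet{AE} by rounding one
polynomial-size linear program. Two bounds on a single supplier replace the
correlation-gap theorems, and a grid of demand levels replaces the exponential
relaxation and its separation oracle. We have not revisited their hardness result
or their greedy algorithm for same-order revenues. Our analysis also leaves open
whether a polynomial-time policy can earn a fraction of $\OPT$ bounded away from,
and above, $\frac12$ for arbitrary revenues.

\end{document}
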